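\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SIR}{{\sf SIR}}

\begin{document}
\title{A Short Proof of the Equilibrium Theorem for\\
Spectrum Sharing between Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two wireless networks share a band, and each selects the probability with which its links transmit. Grokop and Tse
showed that this game has a unique Nash Equilibrium, that the equilibrium falls in one of three regimes, and that both
networks can hold back only if the pathloss exponent $\alpha$ exceeds $4$. We give a short, self-contained proof for
fixed and variable rates and every $\alpha>2$. It rests on one fact: the elasticity of the rate per transmission, with
respect to the total transmit density, increases from $0$ to $\alpha/2$. The equilibrium is then determined by the root
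of a single monotone equation. The same argument applies to $m$ networks, for which the threshold $4$ becomes $2m$.
\end{abstract}

\section{Introduction}
A device on an unlicensed band does not pay for the interference it causes. Selfish links therefore tend to use all the
spectrum they can, and the outcome can be much worse than what coordination would achieve \cite{ept}, \cite{hab}. A
selfish {\it network} is in a different position, because part of its interference lands on its own receivers.

Grokop and Tse \cite{gt} quantified this effect for two random access networks. Their main result is that the game
between the networks has exactly one Nash Equilibrium (N.E.), in which neither network, only the denser network, or both
networks leave some links silent. The last regime requires $\alpha>4$. The only earlier proof we know is theirs. For
fixed rates it passes to a transformed game and treats $\alpha<4$ and $\alpha>4$ separately. For variable rates it starts
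afresh, using four lemmas on a ratio of integrals and its monotonicity in three directions. The boundary cases are
handled by chains of contradictions, and a further argument excludes asymmetric interior equilibria.

In this work we prove the result with one lemma and one argument. In both rate models a network's payoff is its own
transmit density times a function $R$ of the total density. This is a Cournot game with capacity constraints and no
costs, in which $R$ plays the part of the price. The lemma says that the elasticity of $R$ is increasing. It follows that
each network's share of the transmissions is a decreasing function of the total, so there is just one total at which the
shares add up to one. Section \ref{sec:main} and Lemma \ref{lem:E} contain the whole proof, which uses only calculus.

The tools are not new. Reducing an equilibrium to an equation for the total is the technique of Selten \cite{selten} and
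of Szidarovszky and Yakowitz \cite{sy}, and its formulation in terms of shares is that of Cornes and Hartley \cite{ch}.
The closest general work is that of von Mouche and Sato \cite{ms}, who apply the technique to Cournot games with
monotone elasticity (``decreasing price flexibility''). A related condition, with a threshold depending on the number of
firms, appears in \cite[Corollary 3.3]{lm}. The variable-rate half of our lemma is the standard monotone likelihood ratio
argument \cite{kr}, and is essentially Lemmas 8.1 and 8.4 of \cite{gt} with a shorter proof. Our contribution is to
observe that this one-variable statement also holds for fixed rates, and that it makes the rest of the original analysis
unnecessary. No result from these papers is assumed.

Section \ref{sec:setup} recalls the model. Section \ref{sec:ra} states the equilibrium theorems and explains the
threshold. Section \ref{sec:many} allows more than two networks, and Section \ref{sec:concl} concludes. The theorems are
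proved in Section \ref{sec:proofs} and the lemma in the appendix.

\section{Problem Setup}\label{sec:setup}
We use the model of \cite{gt}. Network $i\in\{1,2\}$ has on average $N_i$ links per {\it transmission disc}, a disc whose
radius is the length of a link. The networks are labeled so that $0<N_1\le N_2$. Each link of network $i$ transmits
independently with probability $p_i$, giving the {\it transmit density} $\Lambda_i=p_iN_i\in[0,N_i]$. Received power
decays with pathloss exponent $\alpha>2$. Throughout we write
\[
a=\alpha/2>1,\qquad S=\Lambda_1+\Lambda_2 .
\]
Noise is neglected and only the nearest interferer is counted. With uniformly scattered nodes, the large-network limit
gives $\mathbb P(\SIR>\beta)=e^{-S\beta^{1/a}}$. The payoff of network $i$ is its throughput per disc,
\begin{equation}\label{eqn:payoff}
U_i=\Lambda_i R(S),
\end{equation}
where $R(S)$ is the average rate of one transmission, specified below. A silent network has payoff $0$, also when $S=0$.
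As in \cite{gt}, these limiting payoffs define the game, and equilibria are in pure strategies.

\section{Random Access protocol}\label{sec:ra}
\subsection{Fixed-Rate model}
Here a network chooses a target $\beta$, and a transmission delivers $\log(1+\beta)$ if its $\SIR$ exceeds the target.

\begin{definition} (Fixed-Rate Game)
Network $i$ chooses $\Lambda_i\in[0,N_i]$ and receives (\ref{eqn:payoff}) with
\[
R(S)=\max_{\beta>0}\ \log(1+\beta)\,e^{-S\beta^{1/a}} .
\]
\end{definition}

\noindent The equilibrium is described by the function
\[
\rho(\Lambda)=\frac{a}{(1+\Lambda^{a})\log(1+\Lambda^{-a})}
\]
and by two equations in an unknown $\Lambda>0$:
\begin{align}
\rho(\Lambda)&=2, \label{eqn:f1}\\
\Lambda\left(\rho(\Lambda)-1\right)&=N_1. \label{eqn:f2}
\end{align}

\begin{theorem}\label{thm:fixed} (Fixed-Rate N.E.)
For $\alpha>4$ equation (\ref{eqn:f1}) has a unique solution $\theta$. For $2<\alpha\le4$ it has none, and we set
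$\theta=\infty$. Equation (\ref{eqn:f2}) always has a unique solution $b$. The game has exactly one N.E.
$(\Lambda_1^*,\Lambda_2^*)$, namely
\begin{itemize}
\item (Full/Full reuse) $(N_1,N_2)$, if $N_1\le\theta$ and $N_2\le b$;
\item (Full/Partial reuse) $(N_1,b)$, if $N_1\le\theta$ and $N_2>b$;
\item (Partial/Partial reuse) $(\theta,\theta)$, if $N_1>\theta$.
\end{itemize}
\end{theorem}

\noindent This comprises Theorems 3.4 and 3.7 of \cite{gt}, together with the case $\alpha=4$ that they omit. The
threshold is written there as $\sqrt{\Lambda^*(\alpha/2)}$, where $L=\Lambda^*(\alpha/2)$ solves
$a/2=(1+L^{a/2})\log(1+L^{-a/2})$. Putting $L=\Lambda^2$ turns this into (\ref{eqn:f1}).

\subsection{Variable-Rate model}
Here every transmission is sent at rate $\log(1+\SIR)$.

\begin{definition} (Variable-Rate Game)
Network $i$ chooses $\Lambda_i\in[0,N_i]$ and receives (\ref{eqn:payoff}) with
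\[
R(S)=\int_0^\infty e^{-S\beta^{1/a}}\,\frac{d\beta}{1+\beta}.
\]
\end{definition}

\begin{theorem}\label{thm:var} (Variable-Rate N.E.)
Theorem \ref{thm:fixed} holds for the Variable-Rate Game with (\ref{eqn:f1}) and (\ref{eqn:f2}) replaced, respectively, by
\begin{align}
\int_0^\infty\frac{1-\Lambda\beta^{1/a}}{1+\beta}\,e^{-2\Lambda\beta^{1/a}}\,d\beta&=0, \label{eqn:v1}\\
\int_0^\infty\frac{1-\Lambda\beta^{1/a}}{1+\beta}\,e^{-(N_1+\Lambda)\beta^{1/a}}\,d\beta&=0. \label{eqn:v2}
\end{align}
\end{theorem}

\noindent This is Theorem 3.9 of \cite{gt}, where $\theta$ is called $\Lambda''(\alpha)$.\footnote{Numbering refers to
the arXiv version of \cite{gt}, which has some misprints. Its Theorem 3.4 caps $\Lambda_2^*$ at $N_1$ and its Theorem 3.9
has $\Lambda_1^*=1$; the proofs show that $N_2$ and $\Lambda_1^*=N_1$ are meant. Its abstract and its summary of regimes
interchange the sparser and denser networks, and the summary reverses the inequality separating the first two regimes.}
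For dense networks the two models agree, as in Theorems 3.5 and 3.10 of \cite{gt}.

\begin{theorem}\label{thm:dense} (N.E. for $2<\alpha\le4$ and $N_1\gg1$)
Fix $2<\alpha\le4$. In either game $\Lambda_1^*=N_1$, and as $N_1\to\infty$,
\[
\Lambda_2^*=(1+o(1))\min\left(N_2,\ \frac{2}{\alpha-2}N_1\right)
\]
uniformly in $N_2\ge N_1$.
\end{theorem}

\subsection{Explanation of Behavior}
All of these results are governed by the {\it elasticity}
\[
E(S)=-\frac{SR'(S)}{R(S)},
\]
which by Lemma \ref{lem:E} increases from $0$ to $\alpha/2$. Suppose network $i$ schedules one percent more
transmissions. To first order, the total density grows by $\Lambda_i/S$ percent, so the rate of each transmission falls
by $(\Lambda_i/S)E(S)$ percent. The network therefore expands until its share $\Lambda_i/S$ reaches $1/E(S)$ or it runs
out of links. For both networks to stop voluntarily, two shares of $1/E(S)$ must add up to one. This says $E(S)=2$, which
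is possible exactly when $\alpha/2>2$.

\section{More than Two Networks}\label{sec:many}
Now let $m\ge2$ networks choose $\Lambda_i\in[0,N_i]$, with $N_i>0$, and receive (\ref{eqn:payoff}) with
$S=\Lambda_1+\dots+\Lambda_m$.

\begin{theorem}\label{thm:many} (N.E. for $m$ Networks)
In either rate model there is exactly one N.E., and fewer than $\alpha/2$ networks have $\Lambda_i^*<N_i$. All $m$
networks have $\Lambda_i^*<N_i$ if and only if $\alpha>2m$ and $\min_iN_i>E^{-1}(m)/m$. In that case each of them uses the
density $E^{-1}(m)/m$.
\end{theorem}

\section{Conclusion}\label{sec:concl}
The uniqueness of the equilibrium, its three regimes and the threshold $\alpha=4$ all follow from the fact that the
elasticity of $R$ increases from $0$ to $\alpha/2$. Any other model with payoffs of the form (\ref{eqn:payoff}) and this
property has the same equilibrium structure. Whether something similar holds under carrier sensing, which \cite{gt}
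studies by simulation, is not addressed here.

\section{Proofs}\label{sec:proofs}
\subsection{Theorems \ref{thm:fixed} and \ref{thm:var}}\label{sec:main}
{\it Best responses.} Silence pays zero and any positive density pays more, so both densities are positive at a N.E. For
a network with density $x>0$ facing a rival density $y>0$,
\begin{equation}\label{eqn:deriv}
\frac{\partial}{\partial x}\log\big(xR(x+y)\big)=\frac{1}{x+y}\left[1+\frac yx-E(x+y)\right].
\end{equation}
By Lemma \ref{lem:E} the bracket is continuous and strictly decreasing in $x$, from $+\infty$ to $1-a<0$. It has a single
zero $B(y)$, and the only best response of network $i$ is $\min(N_i,B(y))$. Equivalently, $x$ is the best response if and
only if $x\le N_i$ and the bracket is nonnegative, with equality in at least one of these two conditions. With $S=x+y$
the second condition reads $x\le S/E(S)$. So a pair of positive densities with sum $S$ is a N.E. if and only if
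\begin{equation}\label{eqn:NE}
\Lambda_i=\min\left(N_i,\ \frac{S}{E(S)}\right)\quad\text{for each } i.
\end{equation}

\medskip\noindent{\it Existence and uniqueness.} Summing (\ref{eqn:NE}) and dividing by $S$ gives
\begin{equation}\label{eqn:share}
\sum_i\min\left(\frac{N_i}{S},\ \frac1{E(S)}\right)=1.
\end{equation}
Conversely, a root $S$ of (\ref{eqn:share}) defines through (\ref{eqn:NE}) densities whose sum is $S$, and hence a N.E.
By Lemma \ref{lem:E} the left side of (\ref{eqn:share}) is continuous and strictly decreasing, from $+\infty$ to $0$.
There is therefore exactly one root, and exactly one N.E.

\medskip\noindent{\it The regimes.} Equations (\ref{eqn:f1}) and (\ref{eqn:v1}) say that (\ref{eqn:deriv}) vanishes at
$(x,y)=(\Lambda,\Lambda)$, and equations (\ref{eqn:f2}) and (\ref{eqn:v2}) say that it vanishes at
$(x,y)=(\Lambda,N_1)$. For fixed rates this is the last sentence of Lemma \ref{lem:E}. For variable rates it is seen by
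differentiating $xR(x+y)$ under the integral sign. Thus the first equation is $E(2\Lambda)=2$, which has one solution
$\theta$ if $a>2$ and none otherwise. The second has the one solution $b=B(N_1)$.

If $N_1>\theta$, then $(\theta,\theta)$ satisfies (\ref{eqn:NE}) and so is the N.E. If $N_1\le\theta$, then
$\Lambda_1^*=N_1$. Indeed, $\Lambda_1^*<N_1\le N_2$ would force $\Lambda_1^*=\Lambda_2^*=S/E(S)$ in (\ref{eqn:NE}), giving
$E(2\Lambda_1^*)=2$ and so $\theta=\Lambda_1^*<N_1$. Network 2 then plays its best response to $N_1$, which is
$\min(N_2,b)$. \qed

\subsection{Theorem \ref{thm:dense}}
Since $\theta=\infty$, the N.E. is $(N_1,\min(N_2,b))$. As $N_1\to\infty$ we have $1+N_1/b=E(N_1+b)\to a$. Hence
$b/N_1\to1/(a-1)=2/(\alpha-2)$, and $b$ does not depend on $N_2$. \qed

\subsection{Theorem \ref{thm:many}}
The first two steps of Section \ref{sec:main} apply unchanged, with $y$ the total density of the rivals. So there is a
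unique N.E., characterized by (\ref{eqn:NE}). If $k$ networks have $\Lambda_i^*<N_i$, each of them has share $1/E(S)$, so
$k\le E(S)<a$. If $k=m$, then $E(S)=m<a$ and $\Lambda_i^*=E^{-1}(m)/m<N_i$ for all $i$. Conversely, under the stated
conditions these densities satisfy (\ref{eqn:NE}). \qed

\section{Appendix}
\begin{lemma}\label{lem:E}
In both models $R$ is positive and continuously differentiable on $(0,\infty)$, and $E$ is continuous and strictly
increasing, with $E(0+)=0$ and $E(\infty)=a$. In the Fixed-Rate model, $x=S/E(S)$ if and only if $S=x\rho(x)$.
\end{lemma}

\begin{proof}
{\it Fixed rate.} The function $(1+z)\log(1+1/z)$ has derivative $\log(1+1/z)-1/z<0$ and falls from $\infty$ to $1$ on
$(0,\infty)$. So $\rho$ increases strictly from $0$ to $a$, and $c\mapsto c\rho(c)$ has a smooth increasing inverse $c(S)$
mapping $(0,\infty)$ onto itself. Substituting $\beta=c^{-a}$ gives $\log R(S)=\max_{c>0}F(c,S)$, where
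\[
F(c,S)=\log\log(1+c^{-a})-\frac Sc,\qquad \frac{\partial F}{\partial c}=\frac{S-c\rho(c)}{c^2}.
\]
The maximum is therefore attained at $c=c(S)$. Since $\partial F/\partial c$ vanishes there, the chain rule gives
$(\log R)'(S)=-1/c(S)$. Thus $E(S)=S/c(S)=\rho(c(S))$, from which all the claims follow.

\medskip\noindent{\it Variable rate.} Differentiate under the integral sign, which is justified by dominated convergence
for $S$ bounded away from $0$, and then substitute $u=S\beta^{1/a}$. This shows that $R'$ and $E$ are continuous and that
\[
E(S)=\frac{\int_0^\infty u\,w_S(u)\,du}{\int_0^\infty w_S(u)\,du},\qquad w_S(u)=\frac{u^{a-1}e^{-u}}{S^a+u^a}.
\]
Let $S<T$ and $\mu=E(S)$. The ratio $r(u)=w_T(u)/w_S(u)=(S^a+u^a)/(T^a+u^a)$ is strictly increasing in $u$. Since
$\int_0^\infty(u-\mu)w_S(u)\,du=0$,
\[
\int_0^\infty(u-\mu)\,w_T(u)\,du=\int_0^\infty(u-\mu)\big(r(u)-r(\mu)\big)\,w_S(u)\,du>0,
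\]
that is, $E(T)>E(S)$. The limits follow by monotone convergence. As $S\downarrow0$ we have $w_S(u)\uparrow e^{-u}/u$, so
the numerator of $E$ tends to $1$ and its denominator to $\infty$. As $S\uparrow\infty$ we have
$S^aw_S(u)\uparrow u^{a-1}e^{-u}$, so $E(S)\to\Gamma(a+1)/\Gamma(a)=a$.
\end{proof}

\end{document}
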